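\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ddc}{dd^c}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\dcap}{d_{\mathrm{cap}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\title{\bf Optimal quantitative stability for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact K\"ahler manifold of dimension $n$, we prove that the solution of a complex Monge-Amp\`ere equation, taken modulo constants, is a $1/n$-H\"older function of the measure, the prescribed singularity and the cohomology class. This holds at every non-pluripolar measure. The measure enters the H\"older constant only through a factor $B^{1-1/n}$, where $-B$ bounds the median of the solution from below. Both exponents are optimal. Our method also replaces the exponent $2^{1-n}$ in B{\l}ocki's gradient inequality by the optimal exponent $1/n$.
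\end{abstract}

\noindent\textbf{\textit{Keywords:}} Monge-Amp\`ere equation, stability, prescribed singularities, non-pluripolar products.

\smallskip
\noindent\textbf{\textit{Mathematics Subject Classification:}} 32U15, 32W20, 32Q15.

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $\theta$ be a closed smooth real $(1,1)$-form. For $u\in\PSH(X,\theta)$ we write $\theta_u:=\theta+\ddc u$. All products of currents are non-pluripolar products \cite{BEGZ}. Put
$$P_\theta[u]:=\big(\sup\{\psi\in\PSH(X,\theta):\ \psi\le 0,\ \psi\le u+O(1)\}\big)^*.$$
A $\theta$-psh function $\phi$ is a \emph{model} if $\phi=P_\theta[\phi]$ and $\int_X\theta_\phi^n>0$. We then denote by $\E(X,\theta,\phi)$ the set of $\theta$-psh functions $u\le\phi+O(1)$ with $\int_X\theta_u^n=\int_X\theta_\phi^n$. Darvas, Di Nezza and Lu \cite[Theorem 4.7]{DDL2} proved that for every non-pluripolar measure $\mu$ of mass $\int_X\theta_\phi^n$, the equation
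\begin{equation}\label{eq-MA}
\theta_u^n=\mu,\qquad u\in\E(X,\theta,\phi),\qquad \sup_Xu=0
\end{equation}
has exactly one solution. Do and Vu \cite{DV} raised the following question.

\begin{problem}\label{problem}
Estimate the distance between two solutions of \eqref{eq-MA} in terms of the distances between the two measures, the two forms and the two singularity types.
\end{problem}

For fixed $\theta$ and $\phi$ there are two classical approaches. The first is due to Ko{\l}odziej \cite{Ko} and was refined in \cite{DZ,GLZ,LPT}. It gives uniform estimates with exponent $1/n$, and an example of Dinew and Zhang \cite{DZ} shows that this exponent cannot be exceeded. A recent version for big classes is \cite[Theorem 3.2]{DZZ}. These results assume that both measures have densities bounded in $L^p$ or in a suitable Orlicz space. The second approach is B{\l}ocki's integration by parts \cite{Bl}, extended in \cite{BBGZ,GZ12}. It applies to measures of finite energy, but its exponents decay like $2^{-n}$.

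Do and Vu \cite{DV,DV1} carried the second approach over to all non-pluripolar measures, and in \cite{DV} they let $\theta$ and $\phi$ vary. As far as we know, theirs is the best estimate available in this generality. Qualitative stability under varying singularities was first proved in \cite{DDL3}. Pang, Sun, Wang and Zhou \cite{PSWZ} recently obtained it, without a rate, when the models converge only in capacity.

In this paper we find the optimal modulus of continuity for the distances used in \cite{DV}.

\subsection{Statement of main results}

We denote by $\|\mu-\nu\|$ the mass norm, and by $\|\theta-\eta\|$ the least $\kappa\ge0$ with $-\kappa\omega\le\theta-\eta\le\kappa\omega$. As in \cite{DV}, put
$$\dcap(u,v):=\sup\Big\{\int_X|u-v|^{1/2}\omega_w^n:\ w\in\PSH(X,\omega),\ 0\le w\le1\Big\},$$
$$d_\theta(u,v):=2\int_X\theta_{\max\{u,v\}}^n-\int_X\theta_u^n-\int_X\theta_v^n.$$
The first distance metrizes convergence in capacity, and the second one compares singularity types. A function is \emph{normalized} if its supremum is $0$. Inequalities involving differences of quasi-psh functions are meant outside a pluripolar set. Unless we say otherwise, $C$ is a positive constant that depends only on $(X,\omega)$ and may change from line to line.

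Let $A\ge1$, let $\theta,\eta\le A\omega$ be closed smooth real $(1,1)$-forms, and let $u\in\PSH(X,\theta)$ and $v\in\PSH(X,\eta)$ be normalized. Assume $\delta:=\int_X\theta_u^n>0$, and put
\begin{equation}\label{eq-eps}
\epsilon:=\delta^{-1}\big(\|\theta_u^n-\eta_v^n\|+A^n\|\theta-\eta\|+d_{(A+1)\omega}(u,v)\big).
\end{equation}
The main result of Do and Vu \cite[Theorem 1.2]{DV} involves a convex increasing weight $\chi$ with $\chi(0)=0$, $\chi(-1)=-1$ and $\chi(-\infty)=-\infty$. It also involves a constant $B_0\ge A$ such that $\int_X-\chi(\psi)\theta_u^n\le B_0\delta$ for all normalized $(A+1)\omega$-psh functions $\psi$. It states that for $0<\gamma<1$,
\begin{equation}\label{eq-DV}
\dcap(u,v)^2\le C_\gamma(AB_0)^2\big(h^{\circ n}(1/\epsilon)\big)^{-\gamma},\qquad h(s):=(-\chi(-s))^{1/2}.
\end{equation}
The best rate this can give is $\epsilon^{\gamma2^{-n}}$. For a logarithmic weight the rate is an $n$ times iterated logarithm. Our first main result needs no weight.

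\begin{theorem}\label{main1}
Let $\theta,\eta,u,v,\delta,\epsilon$ be as above. Choose $B\ge A$ such that $\theta_u^n(\{u\ge-B\})\ge\delta/2$, and put
$$\lambda:=(AB^{n-1}\epsilon)^{1/n}.$$
Then there are $c\in\R$ and a normalized $\omega$-psh function $\psi$ such that
\begin{equation}\label{eq-main}
|u-v-c|\le C\lambda(1-\psi),\qquad |c|\le C\lambda\log(2+A/\lambda).
\end{equation}
In particular,
\begin{equation}\label{eq-norms}
\|u-v-c\|_{L^1}+\dcap(u,v+c)^2\le C\lambda,\qquad \dcap(u,v)^2\le C\lambda\log(2+A/\lambda).
\end{equation}
\end{theorem}

Such a $B$ always exists, because $\theta_u^n$ does not charge $\{u=-\infty\}$. In the setting of \eqref{eq-DV}, any $B\ge A$ with $-\chi(-B)\ge2B_0$ will do. So the weight affects only the constant and never the rate.

Our second result uses the energy in place of the mass norm. Let $\phi$ be a model and $\varrho:=\int_X\theta_\phi^n$. For $u,v\in\E(X,\theta,\phi)$ put
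$$I(u,v):=\varrho^{-1}\int_\R(\theta_u^n-\theta_v^n)(\{u+s<v\})\,ds\in[0,\infty].$$
The integrand is nonnegative by the comparison principle. If $u-v$ is integrable for both measures, then $I(u,v)=\varrho^{-1}\int_X(u-v)(\theta_v^n-\theta_u^n)$ is Aubin's functional.

\begin{theorem}\label{main2}
$(i)$ Let $\theta\le A\omega$ and $B\ge A\ge1$. Let $u,v\in\E(X,\theta,\phi)$ be normalized, with $\theta_u^n(\{u\ge-B,\ v\ge-B\})\ge\varrho/2$ and $I(u,v)<\infty$. Then \eqref{eq-main} and \eqref{eq-norms} hold with
$$\lambda:=\big(AB^{n-1}I(u,v)\big)^{1/(n+1)}.$$
$(ii)$ If $B\ge1$ and $u,v$ are $\omega$-psh functions with values in $[-B,0]$, then
$$\int_Xd(u-v)\wedge d^c(u-v)\wedge\omega^{n-1}\le C\big(B^{n-1}I(u,v)\big)^{1/n}.$$
\end{theorem}

B{\l}ocki \cite{Bl} proved $(ii)$ with exponent $2^{1-n}$, which gives the exponent $2^{-n}$ for $\|u-v-c\|_{L^1}$. The next theorem shows that our exponents are the right ones.

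\begin{theorem}\label{main3}
Let $0<a\le1$ and $B\ge1$. In $(i)$ and $(ii)$ below, $X=(\mathbb P^1)^n$ carries a product of Fubini-Study forms, and $u,v$ are normalized $\omega$-psh functions with values in $[-CB,0]$.

$(i)$ There are $u,v$ with $\|\omega_u^n-\omega_v^n\|\le Ca^nB^{1-n}$ and $I(u,v)\le Ca^{n+1}B^{1-n}$ such that, for every $c\in\R$, both $\|u-v-c\|_{L^1}$ and $\dcap(u,v+c)^2$ are at least $a/C$.

$(ii)$ There are $u,v$ with $I(u,v)\le Ca^nB^{1-n}$ and $\int_Xd(u-v)\wedge d^c(u-v)\wedge\omega^{n-1}\ge a/C$.

$(iii)$ On $\mathbb P^n$, for small $a$, there are bounded normalized $\omega$-psh functions $u,v$, with $u$ independent of $a$, such that $\|\omega_u^n-\omega_v^n\|\le Ca^n$ and $\dcap(u,v)^2\ge a\log(1/a)/C$.
\end{theorem}

Thus Theorems \ref{main1} and \ref{main2} are optimal jointly in $B$ and in $\epsilon$ (respectively $I$). For fixed $B$, the logarithm in Theorem \ref{main1} is the exact cost of normalizing by the supremum. Taking $a=1$ and $B\to\infty$ in $(i)$ shows that for $n\ge2$ \emph{no modulus of continuity is valid uniformly for all measures}.

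Our last result concerns the weak distance $\mathrm{dist}_{-1}(\mu,\nu):=\sup\{|\int_X\varphi\,d(\mu-\nu)|:\|\varphi\|_{C^1}\le1\}$. Following \cite{DN}, a measure $\mu$ is \emph{H\"older continuous} with constant $M$ and exponent $\beta\in(0,1]$ if
$$\int_X|\psi_1-\psi_2|\,d\mu\le M\|\psi_1-\psi_2\|_{L^1}^\beta$$
for all $\omega$-psh functions $\psi_1,\psi_2$ of mean zero.

\begin{theorem}\label{main4}
Let $A\ge1$ and $\delta>0$. For $j=1,2$, let $\theta_j\le A\omega$ and let $u_j\in\PSH(X,\theta_j)$ be normalized. Assume that $\mu_j:=(\theta_j+\ddc u_j)^n$ has mass at least $\delta$ and is H\"older continuous with constant $M\delta$ and exponent $\beta$. Then for $0<\gamma<1$,
$$\dcap(u_1,u_2)^2\le C\bigg(\Big(\frac{\mathrm{dist}_{-1}(\mu_1,\mu_2)}{\delta}\Big)^{\frac{2\beta}{2\beta+1}}+\frac{\|\theta_1-\theta_2\|+d_{(A+1)\omega}(u_1,u_2)}{\delta}\bigg)^{\frac{\gamma}{n+1}},$$
where $C$ depends only on $X,\omega,A,M,\beta,\gamma$.
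\end{theorem}

In \cite[Theorem 1.3]{DV} the inner exponent is $\gamma\beta/(\beta+1)$ and the outer one is $\gamma2^{-n}$. We do not claim that Theorem \ref{main4} is optimal. Nor do we claim optimality for each of the three terms in \eqref{eq-eps} separately.

\subsection{Key components of the proof}

The first component is a comparison with the solution of an auxiliary equation. The idea of enlarging the measure on one side of a median of $u-v$ goes back to Ko{\l}odziej \cite{Ko}. The use of a convex combination with weight $\epsilon^{1/n}$ comes from \cite{GLZ,LPT}. In those works the auxiliary solution has to be bounded. We observe that no lower bound for it is needed if the median is taken on $\{u\ge-B\}$. The auxiliary solution then becomes part of the function $\psi$ in \eqref{eq-main}. This already gives Theorem \ref{main1} with $B\epsilon^{1/n}$ in place of $\lambda$.

The second component replaces B{\l}ocki's induction, which halves the exponent $n-1$ times, by a single step. Think of $\theta=\omega$. We replace $u$ by $y=(1-r)u$, so that $\omega_y\ge r\omega$. We then replace $v$ by the solution $w$ of
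$$\omega_w^n-\omega_y^n=(1-r)^n(\omega_v^n-\omega_u^n).$$
One integration by parts controls $w-y$, at the cost of a factor $r^{1-n}$. On the other hand, if $\omega_u$ and $\omega_v$ are comparable, the first component shows that $w-v$ is of size $rB$. Balancing $rB$ against $r^{1-n}\epsilon$ gives $(B^{n-1}\epsilon)^{1/n}$.

All constants are uniform. Hence the general case follows by enlarging $\theta$ and truncating the potentials, as in \cite{DV}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec-prelim} collects the tools we need. Section \ref{sec-fixed} treats a fixed singularity type and contains the proof of Theorem \ref{main2}. Theorems \ref{main1} and \ref{main4} are proved in Section \ref{sec-varied}, and Theorem \ref{main3} in Section \ref{sec-examples}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Facts from pluripotential theory}

Put $V:=\int_X\omega^n$. Fix a model $\phi\in\PSH(X,\theta)$, and write
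$$\varrho:=\int_X\theta_\phi^n,\qquad \E:=\E(X,\theta,\phi),\qquad \MA(w):=\varrho^{-1}\theta_w^n.$$
Besides the solvability of \eqref{eq-MA}, we use the following facts.

\smallskip
\noindent(F1) Non-pluripolar products are multilinear and local in the plurifine topology \cite{BEGZ}. Their masses increase when the potentials become less singular \cite{WN,DDL1}. If $\int_X\theta_w^n>0$, then $P_\theta[w]$ is a model and $w\in\E(X,\theta,P_\theta[w])$. The set $\E$ is convex and stable under maxima, and $\int_X\theta_{w_1}\wedge\dots\wedge\theta_{w_n}=\varrho$ for all $w_j\in\E$ \cite{DDL1}.

\smallskip
\noindent(F2) Let $y,z\in\E$. Then $\int_{\{y<z\}}\theta_z^n\le\int_{\{y<z\}}\theta_y^n$, and $y\ge z$ if the right-hand side vanishes \cite[Corollary 3.6, Proposition 3.11]{DDL1}. Consequently $y\ge z$ whenever $\theta_z^n\ge q\,\theta_y^n$ on $\{y<z\}$ for some constant $q>1$.

\smallskip
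\noindent(F3) If $\sigma$ is a non-pluripolar measure and $\theta_{w_j}^n\ge f_j\sigma$ for $1\le j\le n$, then $\theta_{w_1}\wedge\dots\wedge\theta_{w_n}\ge(f_1\cdots f_n)^{1/n}\sigma$; see \cite{Di} and \cite[Proposition 1.11]{BEGZ}.

\smallskip
\noindent(F4) For a bounded quasi-continuous function $h$, put $P_\omega(h):=(\sup\{\varphi\in\PSH(X,\omega):\varphi\le h\})^*$. Then $P_\omega(h)\le h$ outside a pluripolar set, and $\omega_{P_\omega(h)}^n$ is carried by $\{P_\omega(h)=h\}$ \cite[Theorem 2.7]{DDL4}.

\smallskip
Fix $C_0$ such that $\int_X-\psi\,\omega^n\le C_0$ for all normalized $\omega$-psh functions $\psi$, and put
$$\Pc:=\Big\{\Psi\in\PSH(X,\omega):\ \Psi\le0,\ \int_X-\Psi\,\omega^n\le C_0\Big\}.$$
This set is compact in $L^1$ and stable under countable convex combinations. Its elements satisfy $\sup_X\Psi\ge-C$. For $\Psi\in\Pc$, $R\ge1$ and $\omega$-psh functions $-R\le w_j\le0$, the Skoda and Chern-Levine-Nirenberg inequalities \cite{GZ17} read
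\begin{equation}\label{eq-CLN}
\int_Xe^{-\Psi/C}\omega^n\le C,\qquad \int_X-\Psi\,\omega_{w_1}\wedge\dots\wedge\omega_{w_n}\le CR.
\end{equation}

\subsection{A seminorm}

Recall that a dsh function is a difference of two quasi-psh functions. For such a function $f$, put
$$N(f):=\inf\{\lambda\ge0:\ |f-c|\le\lambda(1-\Psi)\text{ for some }c\in\R,\ \Psi\in\Pc\}.$$
This is a seminorm because $\Pc$ is convex.

\begin{lemma}\label{le-N}
Let $A\ge1$ and let $u,v,u_k,v_k$ be normalized $A\omega$-psh functions.

$(i)$ We have $N(u-v)\le2A$, and the infimum is attained. If $u_k\to u$ and $v_k\to v$ in $L^1$, then $N(u-v)\le\liminf_kN(u_k-v_k)$.

$(ii)$ If $N(u-v)\le C\lambda$, then \eqref{eq-main} and \eqref{eq-norms} hold.
\end{lemma}

\begin{proof}
The first bound follows from $|u-v|\le-u-v$. Suppose that $|u_k-v_k-c_k|\le\lambda_k(1-\Psi_k)$ with $\Psi_k\in\Pc$ and $\lambda_k\to\lambda$. Integrating shows that $(c_k)$ is bounded. Along a subsequence we obtain $|u-v-c|\le\lambda(1-\Psi)$ almost everywhere, with $\Psi\in\Pc$. This amounts to two inequalities between quasi-psh functions, so it holds wherever $u$ and $v$ are finite. This proves $(i)$.

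For $(ii)$, we get the first inequality of \eqref{eq-main} with $\psi:=\Psi-\sup_X\Psi$. If $\lambda=0$ or $\lambda\ge A$, we can take $c=0$. Otherwise $\int_{\{u>-\lambda\}}\omega^n\ge C^{-1}(\lambda/A)^{2n}$ by \cite[Lemma 3.8]{DV}. By Skoda's inequality, $\psi\ge-C\log(2+A/\lambda)$ on a subset of $\{u>-\lambda\}$ of positive volume. On that subset,
$$c\ge u-v-C\lambda(1-\psi)\ge-C\lambda\log(2+A/\lambda).$$
Exchanging $u$ and $v$ gives the upper bound for $c$. Finally, \eqref{eq-norms} follows from \eqref{eq-main}, \eqref{eq-CLN} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Integration by parts}

Let $T$ be a nonnegative linear combination of products of $n-1$ currents $\theta_w$, and let $g,h$ be bounded dsh functions. By \cite[Theorem 2.6]{Vu}, recalled in \cite[Section 2.1]{DV}, the quantity
$$D_T(g):=\int_Xdg\wedge d^cg\wedge T$$
is finite and nonnegative, and
$$-\int_Xg\,\ddc h\wedge T=\int_Xdg\wedge d^ch\wedge T\le D_T(g)^{1/2}D_T(h)^{1/2}.$$
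We write $T\le T'$ if $T'-T$ is again such a combination. In that case $D_T\le D_{T'}$. For $a<b$ and $y,z\in\E$ put
$$[h]_a^b:=\max\{a,\min\{h,b\}\},\qquad T(y,z):=\varrho^{-1}\sum_{k=0}^{n-1}\theta_y^k\wedge\theta_z^{n-1-k}.$$

\begin{lemma}\label{le-ibp}
Let $y,z\in\E$ and $T:=T(y,z)$.

$(i)$ For $h:=[z-y]_a^b$ we have $D_T(h)=\int_Xh\,(\MA(y)-\MA(z))$. This quantity increases to $I(y,z)$ as $a\to-\infty$ and $b\to\infty$.

$(ii)$ If $I(y,z)<\infty$ and $g$ is a bounded dsh function, then
$$\Big|\int_Xg\,(\MA(y)-\MA(z))\Big|\le D_T(g)^{1/2}I(y,z)^{1/2}.$$
\end{lemma}

\begin{proof}
Write $h=z'-y'$, where $y':=\max\{y,z-b\}$ and $z':=\max\{z,y+a\}$ belong to $\E$. Then $D_T(h)=\int_Xh\,(\theta_{y'}-\theta_{z'})\wedge T$. By (F1), the measures $\theta_{y'}\wedge T$ and $\theta_y\wedge T$ have the same mass and agree on $\{z-y<b\}$. Since $h$ is constant outside this set, we may replace $y'$ by $y$ in the integral. In the same way we may replace $z'$ by $z$. As $(\theta_y-\theta_z)\wedge T=\MA(y)-\MA(z)$, we obtain the formula in $(i)$. By Fubini's theorem, its right-hand side equals $\int_a^b(\MA(y)-\MA(z))(\{y+s<z\})\,ds$. This proves $(i)$.

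Next,
$$\Big|\int_Xg\,(\theta_{y'}-\theta_{z'})\wedge T\Big|\le D_T(g)^{1/2}D_T(h)^{1/2}\le D_T(g)^{1/2}I(y,z)^{1/2}.$$
As $a\to-\infty$ and $b\to\infty$, the preceding paragraph shows that $\theta_{y'}\wedge T\to\theta_y\wedge T$ and $\theta_{z'}\wedge T\to\theta_z\wedge T$ in mass norm. This gives $(ii)$.
\end{proof}

\section{Estimates for a fixed singularity type}\label{sec-fixed}

\subsection{Main result}

\begin{theorem}\label{th-fixed}
Let $\theta\le A\omega$ and $B\ge A\ge1$. Let $u,v\in\E$ be normalized, and put $\mu:=\MA(u)$ and $\nu:=\MA(v)$.

$(a)$ If $u-v$ is bounded and $\mu(\{u\ge-B\})\ge1/4$, then
$$N(u-v)\le C(AB^{n-1}\|\mu-\nu\|)^{1/n}.$$

$(b)$ If
\begin{equation}\label{eq-H}
\mu(\{u\ge-B,\ v\ge-B\})\ge1/8,
\end{equation}
then $N(u-v)\le C(AB^{n-1}I(u,v))^{1/(n+1)}$.
\end{theorem}

Dividing $\theta,\phi,u,v,B$ by $A$, we assume for the rest of this section that $A=1$. Normalized elements of $\E$ then belong to $\Pc$.

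\subsection{Comparison with an auxiliary solution}

In this subsection $0<m\le1$, and $\sigma$ is a non-pluripolar positive measure.

\begin{lemma}\label{le-barrier}
There is $L=L(n,m)\ge3$ with the following property. Let $0<t\le1/(2L)$ and $s:=Lt$. Let $y,z\in\E$ satisfy
$$(1-t)^n\MA(y)\le\MA(z)+\sigma,\qquad\sigma(X)\le t^n.$$
Suppose that $b\in\R$ and that $y\ge(1-s)z+b$ on a Borel set $K$ with $\MA(z)(K)\ge m$. Then there is a normalized $\rho\in\E$ such that $y\ge(1-s)z+s\rho+b$ on $X$.
\end{lemma}

\begin{proof}
Put $\zeta:=\MA(z)$ and $q:=(1+m/2)^{1/n}$. Choose $L$ with $L(q-1)\ge3$ and $mL^n/2\ge2^n$. The measure
$$q^n\mathbf 1_{X\setminus K}\,\zeta+\frac m2\,t^{-n}\sigma$$
has mass at most $(1+m/2)(1-m)+m/2\le1$. Add a multiple of $\omega^n$ to make it a probability measure, and write the result as $\MA(\rho)$ with $\rho\in\E$ normalized. Put $z':=(1-s)z+s\rho+b\in\E$. Since $\rho\le0$, the set $\{y<z'\}$ does not meet $K$.

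Let $F$ and $G$ be the densities of $\zeta$ and $\sigma$ with respect to $\zeta+\sigma$. By (F3), on $X\setminus K$ the measure $\MA(z')$ dominates $\zeta+\sigma$ multiplied by
$$\Big((1-s)F^{1/n}+s\big(q^nF+\tfrac m2t^{-n}G\big)^{1/n}\Big)^n\ \ge\ \big(1+s(q-1)\big)^nF+\tfrac m2L^nG.$$
The last step is the triangle inequality for the $\ell^n$-norm on $\R^2$. Since $t\le1/6$, on $X\setminus K$ we get
$$\MA(z')\ge(1+3t)^n(\zeta+\sigma)\ge(1+3t)^n(1-t)^n\MA(y)\ge(1+t)^n\MA(y).$$
Hence $y\ge z'$ by (F2).
\end{proof}

\begin{lemma}\label{le-twosided}
There are $t_0,C_m>0$, depending only on $n$ and $m$, with the following property. Let $0<t\le t_0$, $v,\psi\in\E\cap\Pc$ and $w\in\E$. Put $z:=(1-t)v+t\psi$ and $K:=\{v\ge-B\}$. Assume that $\MA(v)(K)\ge m$, that $\sigma(X)\le t^n$, and that
$$(1-t)^n\MA(w)\le\MA(z)+\sigma,\qquad(1-t)^n\MA(v)\le\MA(w)+\sigma.$$
Let $c$ be a median of $w-v$ for the measure $\mathbf 1_K\MA(v)$. Then there is $\Psi\in\Pc$ such that
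$$|w-v-c|\le C_mt(B-\Psi).$$
\end{lemma}

\begin{proof}
We may assume $c=0$. The sets $K_+:=K\cap\{w\ge v\}$ and $K_-:=K\cap\{w\le v\}$ have $\MA(v)$-measure at least $m/2$. Note that $\MA(z)\ge(1-t)^n\MA(v)$. So for $t_0$ small, $\MA(z)(K_+)\ge m/4$ and $\MA(w)(K_-)\ge m/4$. Put $s:=L(n,m/4)\,t$, which we may assume to be at most $1/2$.

On $K_+$ we have $(1-s)z\le(1-s)(1-t)v\le w+(s+t)B$. Lemma \ref{le-barrier}, applied to the pair $(w,z)$, gives a normalized $\rho\in\E$ such that on $X$,
$$w\ge(1-s)z+s\rho-(s+t)B\ge v+t\psi+s\rho-(s+t)B.$$

On $K_-$ we have $(1-s)w\le(1-s)v\le v+sB$. Lemma \ref{le-barrier}, applied to the pair $(v,w)$, gives a normalized $\rho'\in\E$ such that on $X$,
$$(1-s)w\le v+s(B-\rho')\le(1-s)v+s(B-\rho').$$
Thus $w-v\le2s(B-\rho')$. It remains to take $\Psi:=(\psi+\rho+\rho')/3$.
\end{proof}

\subsection{Approximation of the difference of two potentials}

Here $u,v,\mu,\nu,B$ are as in Theorem \ref{th-fixed}, and $f:=v-u$.

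\begin{proposition}\label{pro-approx}
There is $r_0=r_0(n)\in(0,1/2)$ with the following property. Assume \eqref{eq-H}. Let $0<r\le r_0$ and $\psi\in\E\cap\Pc$, and put $S:=\varrho^{-1}\theta_\psi^{n-1}$. Then there are a dsh function $g$ and $\Psi\in\Pc$ such that
\begin{equation}\label{eq-close}
|f-g|\le Cr(B-\Psi),
\end{equation}
and such that for all $a<b$,
\begin{equation}\label{eq-grad}
D_S([g]_a^b)\le Cr^{1-n}\min\{(b-a)\|\mu-\nu\|,\ I(u,v)\}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: comparable currents.} Put
$$u_1:=\frac{2u+v}3,\qquad v_1:=\frac{u+2v}3,\qquad\mu_1:=\MA(u_1),\qquad\nu_1:=\MA(v_1).$$
Then $v_1-u_1=f/3$ and $\theta_{v_1}=(\theta_{u_1}+\theta_v)/2$. By (F3), both probability measures $\mu_1,\nu_1$ dominate $\min\{\mu,\nu\}$, whose mass is $1-\|\mu-\nu\|/2$. By multilinearity, $T(u_1,v_1)\le CT(u,v)$. Together with Lemma \ref{le-ibp}$(i)$, this gives
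\begin{equation}\label{eq-step1}
\|\mu_1-\nu_1\|\le\|\mu-\nu\|,\qquad I(u_1,v_1)\le CI(u,v).
\end{equation}
Moreover $\nu_1\ge3^{-n}\mu$, so $\nu_1(\{v_1\ge-B\})\ge3^{-n}/8$.

\smallskip
\noindent\textbf{Step 2: proof of \eqref{eq-close}.} Put $y:=(1-r)u_1+r\psi$. Then $\MA(y)=(1-r)^n\mu_1+\xi$, where
$$\xi:=\varrho^{-1}\sum_{k=1}^n\binom nk(1-r)^{n-k}r^k\,\theta_{u_1}^{n-k}\wedge\theta_\psi^k.$$
Let $w\in\E$ solve
$$\MA(w)=(1-r)^n\nu_1+\xi.$$
Put $t:=2^nr$ and $z:=(1-t)v_1+t\psi$. Since $\theta_{v_1}=(\theta_{u_1}+\theta_v)/2$, for $1\le k\le n$ we have
$$t^k\,\theta_{v_1}^{n-k}\wedge\theta_\psi^k\ge r^k\,\theta_{u_1}^{n-k}\wedge\theta_\psi^k.$$
Expanding $\MA(z)$, we find
$$\MA(z)\ge(1-t)^n(\nu_1+\xi)\ge(1-t)^n\MA(w).$$
Also $\MA(w)\ge(1-t)^n\MA(v_1)$. So for $r_0$ small, Lemma \ref{le-twosided} applies to $v_1,\psi,w$ with $\sigma=0$. After adding a constant to $w$, we get $|w-v_1|\le Cr(B-\Psi')$ for some $\Psi'\in\Pc$. Since $|y-u_1|\le r(-\psi-u_1)$, the function $g:=3(w-y)$ satisfies \eqref{eq-close}.

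\smallskip
\noindent\textbf{Step 3: proof of \eqref{eq-grad}.} Put $h:=[g]_a^b$ and $T:=T(y,w)$. We have $T\ge\varrho^{-1}\theta_y^{n-1}$. Expanding $\theta_y^{n-1}$ in terms of $\theta_u,\theta_v,\theta_\psi$ gives
\begin{equation}\label{eq-T}
r^{n-1}S\le T,\qquad T(u_1,v_1)\le CT.
\end{equation}
The measure $\xi$ cancels in $\MA(y)-\MA(w)$. Hence Lemma \ref{le-ibp}$(i)$ gives
$$D_T(h)=3(1-r)^n\int_Xh\,d(\mu_1-\nu_1).$$
By \eqref{eq-step1}, this is at most $3(b-a)\|\mu-\nu\|$. If $I(u,v)<\infty$, then Lemma \ref{le-ibp}$(ii)$, \eqref{eq-step1} and \eqref{eq-T} also give
$$D_T(h)\le3D_{T(u_1,v_1)}(h)^{1/2}I(u_1,v_1)^{1/2}\le CD_T(h)^{1/2}I(u,v)^{1/2}.$$
Since $D_T(h)$ is finite, we get $D_T(h)\le CI(u,v)$. The first inequality in \eqref{eq-T} finishes the proof.
\end{proof}

\begin{lemma}\label{le-gap}
Assume \eqref{eq-H} and let $R\ge1$. Let $\sigma_1,\sigma_2$ be non-pluripolar probability measures with $\int_X-\Psi\,d\sigma_j\le R$ for all $\Psi\in\Pc$. Suppose that $a<b$, that $f\le a$ almost everywhere for $\sigma_1$, and that $f\ge b$ almost everywhere for $\sigma_2$.

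$(a)$ If $\|\mu-\nu\|\le\epsilon$ with $0<\epsilon\le r_0^n$, then $b-a\le C(\epsilon R(B+R)^{n-1})^{1/n}$.

$(b)$ If $I(u,v)\le J$ with $0<J\le r_0^{n+1}B$, then $b-a\le C(JR(B+R)^{n-1})^{1/(n+1)}$.
\end{lemma}

\begin{proof}
Let $\psi_j\in\E$ be normalized with $\MA(\psi_j)=\sigma_j$. Then
$$I(\psi_1,\psi_2)\le\int_X-\psi_1\,d\sigma_1+\int_X-\psi_2\,d\sigma_2\le2R.$$
Apply Proposition \ref{pro-approx} with $\psi:=(\psi_1+\psi_2)/2$, and put $h:=[g]_a^b$. Note that $T(\psi_1,\psi_2)\le CS$. The function $[f]_a^b$ equals $a$ almost everywhere for $\sigma_1$ and $b$ almost everywhere for $\sigma_2$. It differs from $h$ by at most $|f-g|$. So \eqref{eq-close}, Lemma \ref{le-ibp}$(ii)$ and \eqref{eq-grad} give
\begin{align*}
b-a&\le Cr(B+R)+\int_Xh\,d(\sigma_2-\sigma_1)\\
&\le Cr(B+R)+C\Big(Rr^{1-n}\min\{(b-a)\|\mu-\nu\|,\ I(u,v)\}\Big)^{1/2}.
\end{align*}
In case $(a)$ take $r^n:=R\epsilon/(B+R)$, so that $Rr^{1-n}\epsilon=r(B+R)$. In case $(b)$ take $r^{n+1}:=RJ/(B+R)^2$, so that $Rr^{1-n}J=r^2(B+R)^2$. In both cases $r\le r_0$, and we obtain $b-a\le Cr(B+R)$. This is the claim.
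\end{proof}

\subsection{Proofs of Theorems \ref{th-fixed} and \ref{main2}}

\begin{proof}[End of the proof of Theorem \ref{th-fixed}]
We first settle $(a)$ for $n=1$. Since $f$ is bounded, integration by parts against smooth functions gives $\ddc f=\varrho(\nu-\mu)$, and $\varrho\le V$. Write $\nu-\mu=\frac12\|\mu-\nu\|(\sigma_1-\sigma_2)$ with probability measures $\sigma_j$. Solve $\omega+\ddc\psi_j=V\sigma_j$ with $\psi_j$ normalized. Then $f-\frac{\varrho}{2V}\|\mu-\nu\|(\psi_1-\psi_2)$ is constant, which proves $(a)$.

From now on $n\ge2$ in case $(a)$. In that case fix $\epsilon>\|\mu-\nu\|$ and put $\lambda:=(B^{n-1}\epsilon)^{1/n}$. In case $(b)$ we may assume $I(u,v)<\infty$; fix $J>I(u,v)$ and put $\lambda:=(B^{n-1}J)^{1/(n+1)}$. We must show that $N(f)\le C\lambda$. Since $N(f)\le2$, we may assume that $\epsilon$, respectively $J/B$, is smaller than a fixed constant. Let $c$ be a median of $f$ for $\omega^n$, and put $\alpha:=n/(n+1)$.

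\smallskip
\noindent\textbf{Step 1: a first estimate in case $(a)$.} Apply Lemma \ref{le-twosided} with $(u,u,v)$ in place of $(v,\psi,w)$, with $\sigma:=|\mu-\nu|$ and $t:=\epsilon^{1/n}$. It gives $\Psi_0\in\Pc$ such that
$$|f-c_0|\le C\epsilon^{1/n}(B-\Psi_0),$$
where $c_0$ is a median of $f$ for $\mathbf 1_{\{u\ge-B\}}\mu$. Integrating against $\omega^n$ gives $|c_0|\le CB$. On the set $\{u\ge-B,\ f\ge c_0\}$, which has $\mu$-measure at least $1/8$, we therefore have $v\ge-CB$. So \eqref{eq-H} holds with $CB$ in place of $B$.

Integrating over $\{f\ge c\}$ and over $\{f\le c\}$ gives $|c-c_0|\le C\epsilon^{1/n}B$. Since $\epsilon^{1/n}\le\lambda$ and $\epsilon^{1/n}B=\lambda B^{1/n}\le\lambda B^\alpha$, we get
\begin{equation}\label{eq-first}
|f-c|\le C\lambda(B^\alpha-\Psi_0).
\end{equation}

\noindent\textbf{Step 2: the sets where $|f-c|$ is large.} Call $R\ge1$ \emph{admissible} if we are in case $(b)$, or if we are in case $(a)$ and $R\le B$. We claim that there is $C_1=C_1(X,\omega)$ such that for every admissible $R$, some $\psi_R\in\Pc$ satisfies
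\begin{equation}\label{eq-level}
\psi_R\le-R/2\quad\text{on }\{|f-c|\ge C_1\lambda R^\alpha\}.
\end{equation}
For $s>0$ put $h:=-R\,[(c-f)/s-1]_0^1$ and $\varphi:=P_\omega(h)$. Then $-R\le\varphi\le0$, and $\varphi=-R$ on $\{f\le c-2s\}$.

Suppose that $\sup_X\varphi<0$. By (F4), the measure $\sigma_1:=\omega_\varphi^n/V$ is then carried by $\{h<0\}=\{f<c-s\}$. Let $\sigma_2$ be the restriction of $\omega^n$ to $\{f\ge c\}$, rescaled to have mass $1$. By \eqref{eq-CLN}, Lemma \ref{le-gap} applies with $CR$ in place of $R$. In case $(a)$ it gives $s\le C\lambda R^{1/n}\le C\lambda R^\alpha$, because $R\le B$ and $n\ge2$. In case $(b)$ it gives $s\le C\lambda R^\alpha$, because $B+R\le2BR$.

Hence, for $s:=C_1\lambda R^\alpha/2$ with $C_1$ large, the function $\varphi$ is normalized and so belongs to $\Pc$. The same argument, with the roles of $\sigma_1$ and $\sigma_2$ exchanged, treats $\{f\ge c+2s\}$. The mean of the two envelopes satisfies \eqref{eq-level}.

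\smallskip
\noindent\textbf{Step 3: summation.} Let $j$ run over the integers $j\ge0$ for which $2^j$ is admissible. Put
$$\beta_j:=2^{-(1-\alpha)j},\qquad\Psi_1:=\sum_j\beta_j\psi_{2^j}\Big/\sum_j\beta_j\ \in\Pc.$$
Since $\sum_j\beta_j\le C$, we have $-\Psi_1\ge2^{\alpha j}/C$ on $\{|f-c|\ge C_1\lambda2^{\alpha j}\}$. At a given point, consider the largest $j$ whose set contains the point, if there is one. In case $(b)$ this yields $|f-c|\le C\lambda(1-\Psi_1)$, as desired. In case $(a)$ it yields
$$\min\{|f-c|,\ \lambda B^\alpha\}\le C\lambda(1-\Psi_1).$$
Combining this with \eqref{eq-first}, we get $|f-c|\le C\lambda(1-\Psi_0-\Psi_1)$. So $N(f)\le C\lambda$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part $(i)$ follows from Theorem \ref{th-fixed}$(b)$ and Lemma \ref{le-N}.

For $(ii)$, take $\theta=\omega$, $\phi=0$ and $S:=\omega^{n-1}/V$. We may assume that $u,v$ are normalized. Fix $J>I(u,v)$ and put $r:=(J/B)^{1/n}$. We must show that $D_S(f)\le CrB$. We always have
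$$D_S(f)=\int_Xf(\omega_u-\omega_v)\wedge S\le CB,$$
so we may assume $r\le r_0$. Let $g$ be given by Proposition \ref{pro-approx} for $\psi=0$, and put $h:=[g]_{-B}^B$. Since $|f|\le B$, we have $|f-h|\le|f-g|$. By \eqref{eq-close} and \eqref{eq-CLN},
$$D_S(f)=\int_Xdf\wedge d^ch\wedge S+\int_X(f-h)(\omega_u-\omega_v)\wedge S\le D_S(f)^{1/2}D_S(h)^{1/2}+CrB.$$
By \eqref{eq-grad}, $D_S(h)\le Cr^{1-n}J=CrB$. Hence $D_S(f)\le CrB$.
\end{proof}

\section{Estimates when the singularity type and the class vary}\label{sec-varied}

\subsection{Reduction to a fixed singularity type}

For $j=1,2$, let $\theta_j\le A\omega$, let $u_j\in\PSH(X,\theta_j)$ be normalized, and put $\mu_j:=(\theta_j+\ddc u_j)^n$. Assume that $\mu_1\ne0$ and $\kappa:=\|\theta_1-\theta_2\|\le1$. Put
$$\tilde\theta:=\theta_1+\kappa\omega,\qquad\phi:=P_{\tilde\theta}[\max\{u_1,u_2\}],\qquad\varrho:=\int_X\tilde\theta_\phi^n.$$
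Then $\theta_j\le\tilde\theta\le(A+1)\omega\le2A\omega$. For $k\ge1$, the functions
$$u_{1,k}:=\max\{u_1,u_2-k\},\qquad u_{2,k}:=\max\{u_2,u_1-k\}$$
are normalized and have the singularity type of $\max\{u_1,u_2\}$. So they belong to $\E(X,\tilde\theta,\phi)$ and have bounded differences. They decrease to $u_1$ and $u_2$ as $k\to\infty$. In this section $\MA$ and $I$ refer to $(\tilde\theta,\phi)$.

\begin{lemma}\label{le-trunc}
Put $\Delta:=A^n\kappa+d_{(A+1)\omega}(u_1,u_2)$. Then $0\le\varrho-\mu_j(X)\le C\Delta$, and
$$\tilde\theta_{u_{j,k}}^n\ge\mathbf 1_{\{u_j>-k\}}\mu_j,\qquad\|\tilde\theta_{u_{j,k}}^n-\mu_j\|\le C\Delta+2\mu_j(\{u_j\le-k\}).$$
\end{lemma}

\begin{proof}
We have $0\le\tilde\theta-\theta_j\le2\kappa\omega$. By multilinearity and monotonicity, $\tilde\theta_{u_j}^n-\mu_j$ is a positive measure of mass at most $2n\kappa(2A)^{n-1}V$. By \cite[Lemma 4.1]{DV}, $d_\theta(u_1,u_2)$ is nondecreasing in the form $\theta$. Hence
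$$0\le\varrho-\int_X\tilde\theta_{u_j}^n\le d_{\tilde\theta}(u_1,u_2)\le d_{(A+1)\omega}(u_1,u_2).$$
This proves the first assertion. The second holds because $u_{j,k}=u_j$ on the plurifine open set $\{u_j>-k\}$. The third follows from the first two, since $\tilde\theta_{u_{j,k}}^n$ has mass $\varrho$.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main4}}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{le-N}$(ii)$ it suffices to show that $N(u-v)\le C\lambda$. Since $N(u-v)\le2A$ and $\lambda\ge A\epsilon^{1/n}$, we may assume that $\epsilon$ is smaller than a constant depending only on $(X,\omega)$. As $\delta\le A^nV$, we then have $\|\theta-\eta\|\le V\epsilon\le1$.

Apply Lemma \ref{le-trunc} to $(\theta_1,u_1):=(\theta,u)$ and $(\theta_2,u_2):=(\eta,v)$. We get $\delta\le\varrho\le2\delta$ and
$$\limsup_{k\to\infty}\|\MA(u_{1,k})-\MA(u_{2,k})\|\le C\epsilon.$$
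For $k>B$ we also get $\MA(u_{1,k})(\{u_{1,k}\ge-B\})\ge1/4$. Theorem \ref{th-fixed}$(a)$, with $2A$ and $2B$ in place of $A$ and $B$, gives $\limsup_kN(u_{1,k}-u_{2,k})\le C\lambda$. We conclude by Lemma \ref{le-N}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
In this proof $C$ may also depend on $A,M,\beta$. Let $\epsilon$ be any number larger than the expression in large parentheses in the statement. We may assume that $\epsilon$ is small, so that $\kappa\le1$. By Lemma \ref{le-N}$(ii)$, it suffices to prove that
\begin{equation}\label{eq-goal}
N(u_1-u_2)\le C\big(\epsilon\log(1/\epsilon)\big)^{1/(n+1)}.
\end{equation}

Put $\hat\mu_j:=\mu_j/\varrho$. These measures have mass at most $1$, and $\varrho\ge\delta$. Subtracting means in the definition of H\"older continuity, we get
\begin{equation}\label{eq-holder}
\int_X|\psi_1-\psi_2|\,d\hat\mu_j\le C\|\psi_1-\psi_2\|_{L^1}^\beta
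\end{equation}
for $A\omega$-psh functions $\psi_1,\psi_2$ at bounded $L^1$-distance. Applying this to $u_i$ and $\max\{u_i,1-k\}$, and using Skoda's inequality, we find
$$\hat\mu_j(\{u_i\le-k\})\le Ce^{-k/C}\qquad(i,j=1,2).$$
Fix $k\le C\log(1/\epsilon)$ for which the right-hand side is at most $\epsilon$. By Lemma \ref{le-trunc},
$$\|\MA(u_{j,l})-\hat\mu_j\|\le C\epsilon\qquad\text{for all }l\ge k.$$
Hence the hypotheses of Theorem \ref{th-fixed} hold, with $B\le C$, for the pairs $(u_{j,k},u_{j,l})$ and $(u_{1,k},u_{2,k})$. Using part $(a)$ and letting $l\to\infty$, we get
\begin{equation}\label{eq-tail}
N(u_{j,k}-u_j)\le C\epsilon^{1/n}.
\end{equation}

Put $\varphi_j:=\max\{u_j,-k\}$. The function $u_{2,k}-u_{1,k}$ is bounded by $k$, and it equals $\varphi_2-\varphi_1$ on $\{u_1>-k,\ u_2>-k\}$. Therefore
\begin{equation}\label{eq-I}
I(u_{1,k},u_{2,k})\le Ck\epsilon+\sum_{j=1}^2\Big|\int_X\varphi_j\,d(\hat\mu_1-\hat\mu_2)\Big|.
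\end{equation}
We estimate the last integrals by local regularization, as in \cite[Section 4.2]{DV}. Take a finite partition of unity whose members $\chi$ are supported in unit balls $\B$ of charts $4\B$. In one such chart, add to $\varphi_j$ a fixed smooth potential of $A\omega$. This gives a psh function $p$, and we can arrange that $-k'\le p\le0$ with $1\le k'\le Ck$. For $0<s<1/2$, the standard convolution $p_s$ satisfies
$$\|\chi p_s\|_{C^1}\le Ck/s,\qquad\|p_s-p\|_{L^1(2\B)}\le Cks^2.$$
The second bound is Jensen's formula, since the Laplacian of $p$ has mass at most $Ck$ on $3\B$.

For $q\in\{p,p_s\}$, the function $\max\{q/k',|z|^2-2\}$ equals $q/k'$ on $\B$ and equals $|z|^2-2$ outside $\sqrt2\,\B$. Multiply it by a fixed cut-off function that is supported in $2\B$ and equal to $1$ on $\frac32\B$, and then by a small constant. The result is $\omega$-psh on $X$. So \eqref{eq-holder} gives $\int_\B|p_s-p|\,d\hat\mu_i\le Cks^{2\beta}$. Summing over the charts, we obtain
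$$\Big|\int_X\varphi_j\,d(\hat\mu_1-\hat\mu_2)\Big|\le Ck\Big(s^{2\beta}+\frac{\mathrm{dist}_{-1}(\mu_1,\mu_2)}{\delta s}\Big).$$
For $s:=\epsilon^{1/(2\beta)}$ this is at most $Ck\epsilon$. Now \eqref{eq-I} and Theorem \ref{th-fixed}$(b)$ give $N(u_{1,k}-u_{2,k})\le C(k\epsilon)^{1/(n+1)}$. Together with \eqref{eq-tail}, this proves \eqref{eq-goal}.
\end{proof}

\section{Optimality}\label{sec-examples}

We prove Theorem \ref{main3} with torus-invariant potentials. The examples are cones, as in Aleksandrov's maximum principle for the real Monge-Amp\`ere equation.

On $X=(\mathbb P^1)^n$ put $x_j:=\log|z_j|$ and $U_0:=\sum_j\log(2\cosh x_j)$, and let $\omega$ be the K\"ahler form extending $\ddc U_0$. For a continuous convex function $\Phi$ on $Q:=[-1,1]^n$, put
$$U_\Phi(x):=\max_{p\in Q}\big(\langle x,p\rangle-\Phi(p)\big).$$
Then $U_\Phi-U_0$ extends to an $\omega$-psh function bounded by $\|\Phi\|_\infty+C$. Its Monge-Amp\`ere measure is torus-invariant. Up to a constant factor, its image in $\R^n$ is the push-forward of Lebesgue measure on $Q$ by $\nabla\Phi$; see \cite[Section 2]{BB}.

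Suppose that $\Phi\le\Phi'\le\Phi+a$ and $\|\Phi\|_\infty\le CB$. Let $u,v$ be the normalized potentials associated with $\Phi,\Phi'$. Their values lie in $[-CB,0]$, and $v-u$ equals $f:=U_{\Phi'}-U_\Phi$ up to a constant. We have $|f|\le a$, and $\nabla\Phi=\nabla\Phi'$ almost everywhere outside $G:=\{\Phi<\Phi'\}$. Hence
\begin{equation}\label{eq-toric}
\|\omega_u^n-\omega_v^n\|\le C|G|,\qquad I(u,v)\le Ca|G|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
$(i)$ Take $\Phi(p):=|p_1|+B\sum_{j\ge2}|p_j|$ and $\Phi':=\max\{\Phi,a\}$. Then $|G|=2^na^nB^{1-n}/n!$, so \eqref{eq-toric} gives the two upper bounds.

Let $\ell(x):=\max\{|x_1|,|x_2|/B,\dots,|x_n|/B\}$ be the norm dual to $\Phi$. On $\{\ell\le1\}$ we have $U_\Phi=0$ and $U_{\Phi'}=a(\ell-1)$. So $f\le-3a/4$ on $[-\frac14,\frac14]^n$, and $f\ge-a/4$ on $[\frac34,1]\times[-1,1]^{n-1}$. For any $c$, we therefore have $|u-v-c|\ge a/4$ on one of two fixed sets of positive volume. This gives the lower bounds.

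\smallskip
$(ii)$ Take $\Phi(p):=B\sum_{j\ge2}|p_j|$ and $\Phi':=\max\{\Phi,ap_1\}$. Then $|G|\le C(a/B)^{n-1}$, so $I(u,v)\le Ca^nB^{1-n}$.

Let $x'\in[-\frac12,\frac12]^{n-1}$. Then $U_\Phi(x_1,x')=|x_1|$ and $U_{\Phi'}(0,x')=0$. Since $\Phi'\ge(\Phi+ap_1)/2$, we also have $U_{\Phi'}(a,x')\le a/2$. Hence $f(0,x')=0$ and $f(a,x')\le-a/2$, so
$$\int_0^a|\partial_1f(x_1,x')|^2\,dx_1\ge a/4.$$
Integrating over $x'$ gives the lower bound for the Dirichlet integral.

\smallskip
$(iii)$ On $\mathbb C^n\subset\mathbb P^n$ put $s:=\max_j\log|z_j|$ and $H:=\frac12\log(1+|z|^2)$, and let $\omega:=\ddc H$. Define
$$u:=\max\{s-1,0\}-H,\qquad v':=\max\{s-1,\ a(s-1),\ a(\log a-1)\}-H.$$
These are bounded $\omega$-psh functions. The function $u$ is normalized, $v'\le u$, and $v'=u$ on $\{s\ge1\}$. Let $m_t$ be the Haar probability measure on the torus $\{|z_1|=\dots=|z_n|=e^t\}$. Then
$$V^{-1}\omega_u^n=m_1,\qquad V^{-1}\omega_{v'}^n=a^nm_{\log a}+(1-a^n)m_1.$$
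So $\|\omega_u^n-\omega_{v'}^n\|=2Va^n$.

On $\{s\le\frac14\log a\}$ we have $v'\le\frac a4\log a$. Elsewhere $v'\le u\le-\frac12\log(1+\sqrt a)$, which is at most $\frac a4\log a$ for small $a$. Hence $v:=v'-\sup_Xv'$ satisfies $v-u\ge\frac a4\log(1/a)$ on the fixed set $\{s\ge1\}$. It follows that $\dcap(u,v)^2\ge a\log(1/a)/C$.
\end{proof}

\end{document}
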